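\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[a4paper,top=2.54cm,bottom=2.54cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\ex}{\mathrm{exact}}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\aut}{\mathfrak{aut}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
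\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title[Stable and unstable nearly $G_2$-manifolds]{Stable and unstable nearly \texorpdfstring{$G_2$}{G2}-manifolds for the modified \texorpdfstring{$G_2$}{G2}-Laplacian co-flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lotay and Stein proved that the nearly $G_2$-structures of 3-Sasakian geometry are unstable for the normalized modified $G_2$-Laplacian co-flow, and suggested that every nearly $G_2$-structure may be unstable. We prove this for all structures with a continuous symmetry, and show that it is false in general. For a range of the normalization parameter, a Brieskorn 7-manifold carries a nearly $G_2$-structure which is linearly and dynamically stable. Its metric is Sasaki--Einstein and comes from smoothing an icosahedral orbifold. We also determine the index of any nearly $G_2$-structure in terms of the spectrum of $d*$.
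\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{The stability problem}
A geometric flow can be expected to find a special structure from generic nearby data only if that structure is a stable critical point. Nearly $G_2$-structures (n$G_2$) are critical points of Grigorian's modified $G_2$-Laplacian co-flow \cite{Gri}, but Bedulli and Vezzoni \cite{BV} observed that they are destabilized by a change of scale.

Lotay and Stein \cite{LS} removed this instability by a normalization which depends on a parameter $\gamma>2$. They gave a necessary spectral condition for linear stability. They then showed that it fails on the round sphere, and for both canonical n$G_2$-structures on any 3-Sasakian 7-manifold. On this evidence they raised the possibility that \emph{all} n$G_2$-structures are unstable \cite[\S1.5]{LS}. That is the question answered here.

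\subsection{Main results}
We first show that the condition in \cite{LS} is also sufficient, and that it computes the index exactly.

We then prove that an n$G_2$-structure preserved by a single non-zero vector field is \emph{unstable} for every $\gamma>2$. This covers the round sphere and the 3-Sasakian structures, and also every homogeneous or cohomogeneity one n$G_2$-structure.

Our principal result is that the symmetry hypothesis cannot be dropped: there is a compact n$G_2$-manifold which is \emph{stable}, both linearly and for the nonlinear flow, whenever $2<\gamma\leq\frac{21}{10}$. To our knowledge no stable example was known for any $\gamma$.

\subsection{Nearly \texorpdfstring{$G_2$}{G2}-structures and the co-flow}
Throughout, $M$ is a compact connected 7-manifold. Let $\varphi$ be a $G_2$-structure on $M$ with metric $g$ and dual 4-form $\psi=*\varphi$. If $d\psi=0$ then $d\varphi=\tau_0\psi+*\tau_3$, with $\tau_0\in\Omega^0$ and $\tau_3\in\Omega^3_{27}$. The structure is n$G_2$ if $\tau_3=0$ and $\tau_0$ is a non-zero constant. The normalized flow of \cite{LS} is
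\begin{equation}\label{eq:flow}
\frac{\partial\psi}{\partial t}=Q(\psi):=\Delta\psi+\tfrac12d\big((5\gamma\kappa-7\tau_0)\varphi\big)+\tfrac52(1-\gamma)\kappa^2\psi,\qquad d\psi=0,
\end{equation}
where $\kappa>0$ and $\gamma>2$. Every n$G_2$-structure with $\tau_0=\kappa$ is a critical point. We fix the scale by taking
\[
\tau_0=\kappa=4,\qquad\text{so that}\qquad\Ric=6g.
\]

The \emph{index} of an n$G_2$-structure is the total multiplicity of the eigenvalues with positive real part of the linearisation $DQ$, acting on exact 4-forms modulo the forms $\cL_X\psi$. The structure is \emph{linearly stable} if its index is zero, and \emph{unstable} otherwise.

\subsection{Summary}
In \S\ref{sec:prelim} we collect the facts from \cite{LS} that we use. In \S\ref{sec:index} we compute the index.

\begin{theorem}\label{thm:index}
For $\gamma>2$, the index of an n$G_2$-structure equals the total multiplicity of the eigenvalues $m$ of $d*$ on $\Omega^4_{27,\ex}$ with
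\[
-10(\gamma-1)<m<-4.
\]
For each fixed structure the index tends to infinity with $\gamma$.
\end{theorem}

\noindent That the index is at least this number is due to Lotay and Stein. In \S\ref{sec:symmetry} we produce such an eigenvalue from a symmetry.

\begin{theorem}\label{thm:symmetry}
Suppose that an n$G_2$-structure $\varphi$ satisfies $\cL_X\varphi=0$ for some vector field $X\neq0$. Then $d*$ has an eigenvalue in $[-10,-4)$ on $\Omega^4_{27,\ex}$. Hence $\varphi$ is unstable for every $\gamma>2$.
\end{theorem}

\begin{remark}
The proof computes spectral moments of $X\otimes X$. Bounding eigenvalues by sum rules for products of eigenmodes is the idea behind the geometric bootstrap of Bonifacio and Hinterbichler \cite{BH}.
\end{remark}

In \S\ref{sec:SE}--\S\ref{sec:stability} we construct the stable example.

\begin{theorem}\label{thm:stable}
Let $M$ be the link of the singularity
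\[
w_0^2+w_1^5+w_2^5+w_3^{15}+w_4^{25}=0.
\]
There is an n$G_2$-structure $\varphi$ on $M$, inducing a Sasaki--Einstein metric, for which $d*$ has no eigenvalue in $[-11,-4)$. If $2<\gamma\leq\frac{21}{10}$, then:
\begin{enumerate}[label=\normalfont(\roman*)]
\item $\varphi$ is linearly stable for \eqref{eq:flow};
\item for $s$ large, the solution of \eqref{eq:flow} starting at any closed 4-form sufficiently $H^s$-close to $\psi$ exists for all time. After pulling back by diffeomorphisms, it stays close to $\psi$ and converges exponentially in $H^s$ to an n$G_2$-structure.
\end{enumerate}
\end{theorem}

\begin{remark}
By Theorem \ref{thm:index}, no single structure is stable for all $\gamma$. We do not claim that $\frac{21}{10}$ is optimal, and we do not know whether a stable structure exists for each $\gamma>2$.
\end{remark}

\begin{remark}
The construction of Sasaki--Einstein metrics on such links goes back to \cite{BGK,DK}. Links and finite quotients were examined for large \emph{scalar} spectral gaps in \cite{CJVXY}, and n$G_2$-manifolds with arbitrarily large scalar gap have just been announced in \cite{A}. Theorem \ref{thm:stable} needs a gap for \emph{forms}. Here eigenforms can concentrate on the singular set of a degeneration, as happens for K3 surfaces \cite{Hat}. Most of our work goes into showing that concentrating forms have large eigenvalue. The basic tool is the $L^2$ estimate of Donnelly--Fefferman \cite{DF} and Gromov \cite{Gro} for a K\"ahler form with a small primitive.
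\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{\texorpdfstring{$G_2$}{G2}-structures}
Our conventions are those of \cite{Bry,LS}, and we identify vectors with 1-forms. On an n$G_2$-manifold we have $\nabla_Y\varphi=Y\lrcorner\psi$ and $\nabla_Y\psi=-Y\wedge\varphi$. Thus the curvature acts on $\varphi$ as it does on the unit sphere, and so
\begin{equation}\label{eq:curvature}
\varphi_{iab}R_{abjk}\ \text{ is a constant multiple of }\ \varphi_{ijk}.
\end{equation}

For a trace-free symmetric tensor $h$ put $\sigma_h=h_{ij}\,e^i\wedge(e_j\lrcorner\varphi)$. The map $h\mapsto\sigma_h$ is an isomorphism onto $\Omega^3_{27}$, and
\[
|\sigma_h|^2=2|h|^2,\qquad h_{ij}\,e^i\wedge(e_j\lrcorner\psi)=-*\sigma_h.
\]
Variations of $\psi$ and $\varphi$ correspond as follows, where $\rho_0\in\Omega^0$, $\rho_1\in\Omega^1$ and $\rho_3\in\Omega^3_{27}$:
\begin{equation}\label{eq:variation}
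\dot\psi=4\rho_0\psi+\rho_1\wedge\varphi-*\rho_3,\qquad\dot\varphi=3\rho_0\varphi+*(\rho_1\wedge\varphi)+\rho_3.
\end{equation}

\subsection{Exact 4-forms}
Let $\curl X=*(dX\wedge\psi)$ and $\aut=\{X\mid\cL_X\varphi=0\}$. Note that $\cL_X\psi=-d*(X\wedge\varphi)$, so the forms $\cL_X\psi$ make up $d\Omega^3_7$.

\begin{proposition}[{\cite[\S3 and \S4.2]{LS}}]\label{prop:LS}
Let $(M,\varphi)$ be n$G_2$.
\begin{enumerate}[label=\normalfont(\roman*)]
\item The operator $\curl$ kills exact forms and has co-closed image. On co-closed 1-forms $\Delta=\curl^2-4\curl$, and the eigenvalues of $\curl$ lie in $(-\infty,-2]\cup[6,\infty)$. The $-2$-eigenspace is $\aut$.
\item With $k=\frac12(\cL_Xg)_0$ we have
\[
d\big(f\varphi+*(X\wedge\varphi)\big)=(4f+\tfrac47d^*X)\psi+(df+X+\tfrac12\curl X)\wedge\varphi+*\sigma_k.
\]
Moreover, $d(f\varphi)\in d\Omega^3_7$ if and only if $\Delta f=7f$. If $\Div h=0$ then $d\sigma_h\in\Omega^4_{27}$.
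\item There is an orthogonal splitting $\Omega^4_{\ex}=d(\Omega^3_1\oplus\Omega^3_7)\oplus\Omega^4_{27,\ex}$, preserved by $d*$. If $m$ is an eigenvalue of $d*$ on the first summand, then one of the equations $\Delta f=(m+2)(m-4)f$ and $\curl X=(m+2)X$ has a non-zero solution.
\item In the notation \eqref{eq:variation}, let $V(\dot\psi)=7d\rho_0+2\curl\rho_1$, and set $\hat Q(\psi')=Q(\psi')+\cL_{V(\psi'-\psi)}\psi'$. The flow of $\hat Q$ agrees with \eqref{eq:flow} up to diffeomorphisms, and $D\hat Q+\Delta$ has order one on $\Omega^4_{\ex}$.
\end{enumerate}
\end{proposition}

\section{The index and spectral data}\label{sec:index}

\subsection{The linearised flow}
The operator $D\hat Q$ is triangular on $d(\Omega^3_1\oplus\Omega^3_7)$, which lets us locate its spectrum. By Proposition \ref{prop:LS}(ii),
\begin{equation}\label{eq:T}
TX:=V(\cL_X\psi)=-dd^*X-\curl(\curl+2)X.
\end{equation}
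By Proposition \ref{prop:LS}(i), $T$ is elliptic, self-adjoint and non-positive, with kernel $\aut$.

\begin{proposition}\label{prop:spectrum}
Let $\gamma>2$. Both $DQ$ and $D\hat Q$ preserve the splitting in Proposition \ref{prop:LS}(iii). On the $m$-eigenspace of $d*$ in $\Omega^4_{27,\ex}$ they act by
\[
-(m+4)\big(m+10(\gamma-1)\big).
\]
All eigenvalues of $D\hat Q$ on $d(\Omega^3_1\oplus\Omega^3_7)$ are real and negative, and so are those of $DQ$ on $d(\Omega^3_1\oplus\Omega^3_7)/d\Omega^3_7$.
\end{proposition}

\begin{proof}
Since $Q=d\big((10\gamma-\frac52\tau_0)\varphi+\tau_3\big)-40(\gamma-1)\psi$, we have
\[
DQ(\dot\psi)=d\big(10(\gamma-1)\dot\varphi-\tfrac52\dot\tau_0\varphi+\dot\tau_3\big)-40(\gamma-1)\dot\psi,\qquad d\dot\varphi=\dot\tau_0\psi+4\dot\psi+*\dot\tau_3.
\]
If $\dot\psi\in\Omega^4_{27,\ex}$ and $d*\dot\psi=m\dot\psi$, then $\dot\varphi=-*\dot\psi$, $\dot\tau_0=0$, $\dot\tau_3=-(m+4)*\dot\psi$ and $V(\dot\psi)=0$. This gives the stated factor, as in \cite{LS}.

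Next let $\dot\psi=d(u\varphi)=4u\psi+du\wedge\varphi$ and $k=(\nabla^2u)_0$. Then $\dot\varphi=3u\varphi+*(du\wedge\varphi)$, so $\dot\tau_0=\frac47\Delta u-4u$ and $\dot\tau_3=\sigma_k$. Modulo $\Omega^3_7$ we have
\[
d(\nabla u\lrcorner\varphi)\equiv\cL_{\nabla u}\varphi\equiv\sigma_k-\tfrac37(\Delta u)\varphi.
\]
Hence $d\sigma_k\equiv\frac37d((\Delta u)\varphi)$ modulo $d\Omega^3_7$, and we obtain
\begin{equation}\label{eq:scalar}
DQ\big(d(u\varphi)\big)\equiv-d\big((\Delta u+10(\gamma-2)u)\varphi\big)\mod d\Omega^3_7.
\end{equation}
Diffeomorphism invariance gives $DQ(\cL_X\psi)=0$, so $D\hat Q(\cL_X\psi)=\cL_{TX}\psi$.

Now let $z\in\C\setminus(-\infty,0)$ and suppose that $d(u\varphi)$ is a $z$-eigenvector modulo $d\Omega^3_7$. By \eqref{eq:scalar} and Proposition \ref{prop:LS}(ii), the function $(\Delta+10(\gamma-2)+z)u$ lies in the 7-eigenspace of $\Delta$. Then so does $u$, and $d(u\varphi)\in d\Omega^3_7$. A $z$-eigenvector of $D\hat Q$ therefore has the form $\cL_X\psi$ with $X\perp\aut$. It satisfies $TX=zX$, which forces $X=0$.
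\end{proof}

\subsection{Proof of Theorem \ref{thm:index}}
The formula for the index follows from Proposition \ref{prop:spectrum}. Let $c=\mathrm{Vol}(M)/(840\pi^4)$. By B\"ar's Weyl law \cite{Bar}, $d*$ has $(10c+o(1))\lambda^7$ eigenvalues in $[-\lambda,0)$. The Laplacian has $(c+o(1))\lambda^7$ eigenvalues below $\lambda^2$ on functions, and $(6c+o(1))\lambda^7$ on co-closed 1-forms.

The multiplicity of $m$ on $d(\Omega^3_1\oplus\Omega^3_7)$ is at most the total dimension of the two solution spaces in Proposition \ref{prop:LS}(iii), by \cite[\S3.5]{LS}. So at least $(3c+o(1))\lambda^7$ of the eigenvalues in $[-\lambda,0)$ belong to $\Omega^4_{27,\ex}$, and the index tends to infinity with $\gamma$. \qed

\section{Instability in the presence of symmetry}\label{sec:symmetry}

\subsection{The curl of a symmetric tensor}
For a symmetric tensor $h$, let $Sh$ be the symmetric part of $\varphi_{iab}\nabla_ah_{bj}$. It is trace-free, and $S$ is formally self-adjoint because $d^*\varphi=0$.

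\begin{lemma}\label{lem:S}
For any function $u$ we have $S(ug)=S(\nabla^2u)=0$. If $h$ is trace-free and divergence-free, then $*d\sigma_h=\sigma_{Sh-3h}$.
\end{lemma}

\begin{proof}
For $h=ug$, and for $h=\nabla^2u$ by \eqref{eq:curvature}, the tensor $\varphi_{iab}\nabla_ah_{bj}$ is a multiple of $\varphi_{ijk}\nabla_ku$, which is skew.

For the second claim, $\nabla_a\varphi=e_a\lrcorner\psi$ gives
\[
d\sigma_h=\nabla_ah_{ij}\,e^a\wedge e^i\wedge(e_j\lrcorner\varphi)-3*\sigma_h.
\]
Wedge this with $\sigma_k$ and use the polarization of $(Y\lrcorner\varphi)^2=2*(Y\wedge(Y\lrcorner\varphi))$. Of the six resulting terms, four vanish by the symmetry of $h$ and $k$, and the other two equal $\langle Sh,k\rangle$. Hence $\langle*d\sigma_h,\sigma_k\rangle=2\langle Sh-3h,k\rangle$. This suffices, since $d\sigma_h\in\Omega^4_{27}$ by Proposition \ref{prop:LS}(ii).
\end{proof}

\subsection{Proof of Theorem \ref{thm:symmetry}}
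Let $0\neq X\in\aut$ and $f=|X|^2$. Then $X$ is Killing, so
\[
\curl X=-2X,\qquad\nabla_XX=-\tfrac12df,\qquad|\nabla X|^2=6f-\tfrac12\Delta f.
\]
We have $\Div(X\otimes X)_0=-\frac9{14}df$ and $\Div(\nabla^2u)_0=-\frac67d(\Delta u-7u)$. If $\Delta v=7v$, the second identity gives $(\nabla^2v)_0=0$, and then the first shows that $f\perp v$. We may therefore solve $\Delta u-7u=\frac34f$. The tensor
\[
h=(X\otimes X)_0-(\nabla^2u)_0
\]
is trace-free and divergence-free, and so is orthogonal to $(\nabla^2u)_0$. By Lemma \ref{lem:S}, $Sh=S(X\otimes X)$, which is the symmetric part of
\[
W_{ij}=-2X_iX_j+\varphi_{iab}X_b\nabla_aX_j.
\]
The two terms of $W$ are pointwise orthogonal. The formula for the length of a cross product gives $|W|^2=4f^2+f|\nabla X|^2-\frac14|df|^2$. Therefore, in $L^2$ norms,
\begin{equation}\label{eq:moments}
\|h\|^2\leq\tfrac67\|f\|^2,\qquad\langle Sh,h\rangle=\langle W,X\otimes X\rangle=-2\|f\|^2,\qquad\|Sh\|^2\leq10\|f\|^2-\tfrac34\|df\|^2.
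\end{equation}

Write $\sigma_h=\sum_m\sigma^m$ with $*d\sigma^m=m\sigma^m$, where $\sigma^0$ is closed. Since $d\sigma_h\in\Omega^4_{27,\ex}$, Proposition \ref{prop:LS}(iii) shows that $*\sigma^m\in\Omega^4_{27,\ex}$ for $m\neq0$. Lemma \ref{lem:S} and \eqref{eq:moments} give
\begin{align*}
\sum_m(m+4)\|\sigma^m\|^2&=2\langle(S+1)h,h\rangle\leq-\tfrac{16}7\|f\|^2<0,\\
\sum_m(m+4)(m+10)\|\sigma^m\|^2&=2\langle(S+1)h,(S+7)h\rangle\leq2(10-16+6)\|f\|^2=0.
\end{align*}
Suppose that $\sigma^m=0$ for all $m\in[-10,-4)$. The first line then gives some $\sigma^m\neq0$ with $m<-10$. So all terms in the second line are non-negative and one is positive, which is a contradiction. \qed

\section{Sasaki--Einstein case}\label{sec:SE}

\subsection{Reduction to \texorpdfstring{$(1,1)$}{(1,1)}-forms}
Let $Z$ be a K\"ahler--Einstein orbifold of complex dimension 3, with K\"ahler form $\omega$ and Ricci form $8\omega$. Suppose that the unit circle bundle $M$ of $K_Z$ is smooth. Then $M$ is Sasaki--Einstein. Its contact form $\eta$ and tautological $(3,0)$-form $\Upsilon$ satisfy $d\eta=2\omega$ and $d\Upsilon=4i\eta\wedge\Upsilon$, and the flow of the Reeb field $\xi$ has period $\frac\pi2$. The metric is induced by each of the n$G_2$-structures
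\[
\varphi_\theta=\eta\wedge\omega+\mathrm{Re}(e^{i\theta}\Upsilon),\qquad\psi_\theta=\tfrac12\omega^2-\eta\wedge\mathrm{Im}(e^{i\theta}\Upsilon).
\]
Here $\curl\eta=6\eta$, and $\xi$ does not preserve $\varphi_\theta$.

A form $\beta$ has \emph{charge} $q$ if $\cL_\xi\beta=iq\beta$. Necessarily $q=4j$ with $j\in\Z$. A horizontal form of charge $4j$ is a $K_Z^{-j}$-valued form on $Z$, and $d\beta=d_H\beta+iq\,\eta\wedge\beta$, where $d_H$ is the exterior covariant derivative. Let $\Omega^{1,1}_0$ be the space of complex horizontal primitive $(1,1)$-forms on $M$. The horizontal Hodge star satisfies $*_H\alpha=-\omega\wedge\alpha$ on $\Omega^{1,1}_0$, so
\begin{equation}\label{eq:HR}
|\alpha|^2\vol_Z=-\alpha\wedge\bar\alpha\wedge\omega.
\end{equation}

\begin{definition}\label{dfn:gap}
We say that $M$ has a \emph{large gap} if its Hodge Laplacian has the following properties:
\begin{enumerate}[label=(\alph*)]
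\item there is no eigenvalue in $(0,135]$ on functions;
\item every co-closed eigenform of degree 1 with eigenvalue at most $117$ is a multiple of $\eta$;
\item $\Omega^{1,1}_0$ contains no non-zero co-closed eigenform with eigenvalue at most $99$.
\end{enumerate}
\end{definition}

Decompositions like the one in the next lemma are familiar from Kaluza--Klein theory, cf.~\cite{ES}.

\begin{lemma}\label{lem:reduction}
Suppose that $M$ has a large gap, and let $m\in[-11,-4]$ be an eigenvalue of $d*$. Then $m=-4j$ with $j\in\{1,2\}$, and the real $m$-eigenspace injects into $H^1(Z,T_Z\otimes K_Z^{1-j})$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a complex 3-form of charge $q$ with $d\sigma=m*\sigma$. We have $16\leq(m+2)(m-4)\leq135$. A solution of $\curl X=(m+2)X$ is co-closed, is orthogonal to $\eta$, and has Laplace eigenvalue $m^2-4\leq117$. By (a), (b) and Proposition \ref{prop:LS}(iii), $\sigma$ is therefore of type 27 for \emph{every} $\varphi_\theta$.

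The equations $\sigma\wedge\varphi_\theta=\sigma\wedge\psi_\theta=0$, for all $\theta$, say that $\sigma=\eta\wedge\alpha+\beta$, where $\alpha\in\Omega^{1,1}_0$ and $\beta$ is horizontal and primitive of type $(2,1)+(1,2)$. Since $*\sigma=-\omega\wedge\alpha-\eta\wedge*_H\beta$, the eigenvalue equation reads
\begin{equation}\label{eq:system}
d_H\beta=-(m+2)\,\omega\wedge\alpha,\qquad d_H\alpha=iq\beta+m*_H\beta.
\end{equation}
In particular $d_H\alpha$ is primitive, so $*\alpha=-\eta\wedge\omega\wedge\alpha$ is closed. Also $*d\alpha=iq*\sigma+m\,\eta\wedge\beta$, and hence $d*d\alpha=-m(m+2)*\alpha$. Thus $\Delta\alpha=m(m+2)\alpha$. As $m(m+2)\leq99$, property (c) gives $\alpha=0$.

On primitive $(2,1)$-forms $*_H=i$. So \eqref{eq:system} shows that, up to conjugation, $\beta$ has type $(2,1)$, $q=-m=4j$ and $d_H\beta=0$. Such a form is $\bar\partial$-harmonic. It is therefore determined by its class in $H^1(Z,\Omega^2_Z\otimes K_Z^{-j})=H^1(Z,T_Z\otimes K_Z^{1-j})$.
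\end{proof}

\subsection{An icosahedral orbifold}
Give each factor of $(\PP^1)^3$ the round metric of curvature 8, and let $\tilde M$ be the unit circle bundle of the canonical bundle. Let $A_5\subset SO(3)$ be the icosahedral group and put
\[
\Gamma=A_5^3\rtimes S_3,\qquad M_0=\tilde M/\Gamma.
\]
We shall use the classical fact that the spin $l$ representation of $SO(3)$ has no non-zero $A_5$-invariant vector for $1\leq l\leq5$.

\begin{lemma}\label{lem:limit}
Properties {\normalfont(a)--(c)} hold for $\Gamma$-invariant forms on $\tilde M$.
\end{lemma}

\begin{proof}
Let $K_1,K_2,K_3$ be the standard generators of one factor of $SO(3)^3$. At a given point we may rotate this basis so that the $K_a$ are orthogonal, with squared lengths $\frac18,\frac18,\frac1{16}$.

Let $\alpha$ be a co-closed form with $\Delta\alpha=\lambda\alpha$. Then $\cL_{K_a}\alpha$ is co-closed, so Cartan's formula gives $\|\cL_{K_a}\alpha\|\leq\|K_a\lrcorner d\alpha\|$. Hence $\sum_a\|\cL_{K_a}\alpha\|^2$ is at most $\frac5{16}\lambda\|\alpha\|^2$, and at most $\frac18\lambda\|\alpha\|^2$ for functions. In each of the ranges (a)--(c), only spins with $l(l+1)<42$ can thus occur. So an $A_5^3$-invariant eigenform is $SO(3)^3$-invariant.

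The invariant functions are constant, and the invariant 1-forms are multiples of $\eta$. The invariant horizontal $(1,1)$-forms are combinations of the three area forms. Those which are also $S_3$-invariant are multiples of $\omega$, so are primitive only if they vanish.
\end{proof}

We now write the cone over $M_0$ as a hypersurface. Let $t:\PP^1\to\PP^1/A_5\cong\PP^1$ be the quotient map, chosen so that its branch values $t_2,t_3,t_5$, of orders $2,3,5$, are finite. By Klein's theory there are $A_5$-invariant functions $f_2,f_3,f_5,f_\infty$ on $K_{\PP^1}$, homogeneous on the fibres of degrees $15,10,6,30$, with
\[
f_n^n=(t_n-t)f_\infty\qquad(n=2,3,5).
\]
On the space of cubics $c(s)=a(s-r_1)(s-r_2)(s-r_3)$, the functions $a$ and $\ell_n=c(t_n)$ are linear coordinates. Consider the quintic
\[
B_0=\ell_2\cdot a^4\prod_{i<j}(r_i-r_j)^2.
\]

\begin{definition}
Given another quintic $P$, set $B_\epsilon=B_0+\epsilon P$ and
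\[
C_\epsilon=\{y^2=B_\epsilon(a,\ell_2,z_3^3,z_5^5)\}\subset\C^5,\qquad Z_\epsilon=(C_\epsilon\setminus0)/\C^*.
\]
Here $(y,a,\ell_2,z_3,z_5)$ have weights $(75,30,30,10,6)$, and $Z_\epsilon$ is regarded as an orbifold.
\end{definition}

The degree is 150 and the weights sum to 151. So $K_{Z_\epsilon}=\cO(-1)$, and $C_\epsilon\setminus0$ is the complement of its zero section. The variety underlying $Z_\epsilon$ is the space $\PP^3$ of cubics, for every $\epsilon$. The branch divisors $B_\epsilon=0$, $\ell_3=0$ and $\ell_5=0$ have orders $2,3,5$.

For generic $P$, the function $P(a,\ell_2,z_3^3,z_5^5)$ has an isolated critical point, because this is true for the Fermat quintic. We always choose $P$ in this way. Then $C_\epsilon\setminus0$ is smooth for small $\epsilon>0$. Its link is diffeomorphic to the manifold in Theorem \ref{thm:stable}, since the isolated singularities with given weights and degree form a connected family.

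To identify $C_0$, send a point $\zeta_1\wedge\zeta_2\wedge\zeta_3$ of the canonical bundle of $(\PP^1)^3$ to
\[
r_i=t(\zeta_i),\qquad a=\prod_if_\infty(\zeta_i),\qquad z_n=\prod_if_n(\zeta_i),\qquad y=a^2\prod_if_2(\zeta_i)\prod_{i<j}(r_i-r_j).
\]
This map is $\Gamma$-invariant: a transposition introduces a sign in the wedge product, and $y$ is alternating of odd weight. Off the zero section, it induces a finite birational map from the quotient by $\Gamma$ to the normal variety $C_0\setminus0$, hence an isomorphism. Thus $C_0$ is the cone over $M_0$. We write $\omega_0$ for the resulting metric on $Z_0$.

Let $\cS\subset Z_0$ be the image of the singular set of $C_0\setminus 0$. It is the image of the set where $\Gamma$ does not act freely on $\tilde M$, which is a finite union of submanifolds of codimension at least 4. A curve in $\cS$ comes from an element of $\Gamma$ with eigenvalues $(1,\zeta,\zeta^{-1})$ at a fixed point. Considering the three cycle types in $S_3$ shows that, up to a finite set, $\cS$ consists of five curves $\Sigma$. They are given by the roots
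\begin{equation}\label{eq:curves}
(t,t,t),\qquad(t,t,t_2),\qquad(t,t_n,t_n)\quad(n=2,3,5).
\end{equation}
Let $w\in\{3,2,1\}$ be the number of moving roots. Then $\Sigma$ is the quotient by $A_5$ of a round sphere of curvature $8/w$. We denote its area form by $\omega_\Sigma$.

\subsection{K\"ahler--Einstein metrics on the smoothings}
We write $dd^c=i\partial\bar\partial$. Let $\omega_{\FS}$ be the Fubini--Study form on $\PP^3$ in the class $\frac{2\pi}{30}c_1(\cO_{\PP^3}(1))$. Fix an orbifold K\"ahler form $\hat\omega$ on $\PP(75,30,30,10,6)$ in the class $\frac{2\pi}8c_1(\cO(1))$. Away from $\cS$, the hypersurfaces $Z_\epsilon$ converge smoothly to $Z_0$ in orbifold charts, and we use this to compare tensors on them.

\begin{proposition}\label{prop:KE}
For small $\epsilon>0$, $Z_\epsilon$ has a K\"ahler--Einstein metric $\omega_\epsilon$ with Ricci form $8\omega_\epsilon$. Write $8\omega_\epsilon=\omega_{\FS}+dd^cu_\epsilon$ on $\PP^3$, with $\sup u_\epsilon=0$. As $\epsilon\to0$:
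\begin{enumerate}[label=\normalfont(\roman*)]
\item $u_\epsilon\to u_0$ uniformly;
\item $\hat\omega\leq C\omega_\epsilon$ on $Z_\epsilon$, with $C$ independent of $\epsilon$;
\item $\omega_\epsilon\to\omega_0$ smoothly on compact subsets of $Z_0\setminus\cS$.
\end{enumerate}
\end{proposition}

\begin{proof}
Using Fubini--Study norms, the K\"ahler--Einstein equation is
\begin{equation}\label{eq:MA}
(\omega_{\FS}+dd^cu_\epsilon)^3=c_\epsilon e^{-u_\epsilon}F_\epsilon\,\omega_{\FS}^3,\qquad F_\epsilon=|B_\epsilon|^{-1}|\ell_3|^{-4/3}|\ell_5|^{-8/5}.
\end{equation}
In terms of the roots, $F_0^p\,\omega_{\FS}^3$ has local density comparable to
\[
\prod_{i<j}|r_i-r_j|^{-2(p-1)}\prod_{i,n}|r_i-t_n|^{-2p(1-1/n)}.
\]
By H\"older's inequality this is integrable if $3(p-1)+\frac45p<1$, that is, if $p<\frac{20}{19}$. Now if plurisubharmonic functions $v_i$ tend to $v$ in $L^1_{\mathrm{loc}}$ and $e^{-p'v}$ is locally integrable for some $p'>p$, then $e^{-pv_i}\to e^{-pv}$ in $L^1_{\mathrm{loc}}$ \cite[Theorem 0.2]{DK}. Hence $F_\epsilon\to F_0$ in $L^{21/20}$.

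For $s<30$, the integrals $\int e^{-su}\omega_{\FS}^3$ are uniformly bounded over all $\omega_{\FS}$-plurisubharmonic $u$ with $\sup u=0$, since $\cO_{\PP^3}(1)$ has $\alpha$-invariant 1. As $\frac{20}{21}+\frac1{29}<1$, the functions $e^{-u}F_\epsilon$ are uniformly bounded in $L^p$ for some $p>1$. In particular the $\alpha$-invariant of $Z_\epsilon$ is at least 1. It exceeds $\frac34$, so $\omega_\epsilon$ exists by the orbifold version of Tian's criterion \cite{Tia}, \cite[\S6]{DK}.

The constants $c_\epsilon$ are bounded above and away from zero, and the right-hand side of \eqref{eq:MA} is bounded in $L^p$. By \cite{Kol}, the $u_\epsilon$ are then bounded in a H\"older norm. Any subsequential limit solves \eqref{eq:MA} with $\epsilon=0$. It lifts to a K\"ahler--Einstein current with bounded potential on $(\PP^1)^3$, and such currents are unique up to automorphisms \cite{Ber}. The lift is thus a product of round metrics, and it is the standard one by $\Gamma$-invariance. This proves (i).

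It follows that $\hat\omega=\omega_\epsilon+dd^cv_\epsilon$ on $Z_\epsilon$, with $v_\epsilon$ uniformly bounded. Put $\tau=\tr_{\omega_\epsilon}\hat\omega$. The Chern--Lu inequality gives $\tr_{\omega_\epsilon}dd^c\log\tau\geq-A\tau$, where $A$ bounds the bisectional curvature of $\hat\omega$. The maximum principle for $\log\tau+(A+1)v_\epsilon$ proves (ii).

Away from $\cS$, (ii) and \eqref{eq:MA} bound $\omega_\epsilon$ above and below in orbifold charts. The Evans--Krylov and Schauder estimates then give (iii).
\end{proof}

Let $M_\epsilon$ be the corresponding Sasaki--Einstein manifold. It has $\Ric=6g$ and the same volume as $M_0$. So the $M_\epsilon$ are non-collapsed, with uniform Sobolev constants, and small neighbourhoods of $\cS$ have small volume as $\epsilon\to0$.

\subsection{Vanishing cycles and the choice of smoothing}\label{ss:cycles}
Near each curve in \eqref{eq:curves} we parametrize monic cubics by $(t,u,v)$ as in the following table. In the last row $n=3,5$ and $z_n=v\,(a(t_n-t))^{1/n}$.
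{\small
\[
\begin{array}{c|c|c|c|c}
w&c(s)/a&b(t)&G(u,v)&h\\\hline
3&(s-t)^3+u(s-t)+v&(t_2-t)^3&-4u^3-27v^2&3\\
2&((s-t)^2-u)(s-t_2+v)&(t_2-t)^6&4uv&2\\
1&((s-t_2)^2-2u(s-t_2)+v)(s-t)&(t_2-t)^5&4v(u^2-v)&4\\
1&((s-t_n)^2-2u(s-t_n)+v^n)(s-t)&(t_n-t)^4(t_2-t)&4(t_2-t_n)^2(u^2-v^n)&n
\end{array}
\]}%
For $t\neq t_2,t_3,t_5,\infty$, direct substitution shows that $B_0$ equals $a^5b(t)G(u,v)$ times a unit which is 1 on $\Sigma$.

Define $e(t)$ by $P=a^5b(t)e(t)$ on $\Sigma$. We assume that $e\not\equiv0$, and let $\Sigma^\circ$ be the complement of $t_2,t_3,t_5,\infty$ and the zeros of $e$. Near a point of $\Sigma^\circ$, divide $y$ by $\sqrt{a^5b}$, and absorb the units into $y,u,v$ using the weighted homogeneity of $G$. The equation of $C_\epsilon$ becomes
\[
y^2-G(u,v)=\epsilon\,e(t).
\]
The left-hand side is an $A_{h-1}$ singularity. After a fixed polynomial change of variables, and after dividing one variable by $e$ and another by $e^{1/h}$, we obtain
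\begin{equation}\label{eq:normal}
x_1x_2=x_3^h-\epsilon.
\end{equation}
The coordinates $(a,t,x_1,x_2,x_3)$ do not depend on $\epsilon$.

Let $H$ be the second cohomology of the surface \eqref{eq:normal} with complex coefficients. It equals the compactly supported cohomology, and $\langle c,c'\rangle=-c\cdot\overline{c'}$ is a positive definite Hermitian form on it. These spaces form a flat unitary bundle $\cH$ on the cone over $\Sigma^\circ$. A section of $\cH\otimes K_{Z_0}^{-j}$ over $\Sigma^\circ$ means a section of $\cH$ of charge $4j$ over the part of $M_0$ above $\Sigma^\circ$.

\begin{proposition}\label{prop:effective}
If $j$ is even, every section of $\cH\otimes K_{Z_0}^{-j}$ vanishes. The quintic $P$ can be chosen so that, on each of the five curves and for $j=\pm1$, every section $f$ with $f,\nabla f\in L^2(\Sigma^\circ)$ satisfies
\begin{equation}\label{eq:85}
\int_{\Sigma^\circ}|\nabla f|^2\omega_\Sigma\geq85\int_{\Sigma^\circ}|f|^2\omega_\Sigma.
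\end{equation}
\end{proposition}

\begin{proof}
The element $-1\in\C^*$ acts by $y\mapsto-y$ and fixes the cone over $\Sigma$. It acts on $H$ by $-1$, because the quotient of $\{y^2=G+\epsilon e\}$ is $\C^2$. This proves the first claim.

Let $D_\delta=\{|t|\leq\delta^{-1},\ |t-t_n|\geq\delta\text{ for }n=2,3,5\}$. Call $P$ \emph{$\delta$-adapted} if, for each curve, $e$ has no zeros on $D_\delta$ and has a single-valued $h$-th root there. This is an open condition. To see that it can be met, consider
\[
P_1=a^5\Big(\tfrac12\sum_{i<j}(r_i-r_j)^2\Big)\Big(\sum_i(t_2-r_i)\prod_{j\neq i}(r_i-r_j)\Big).
\]
This is symmetric and of degree at most 5 in each root, so it is a quintic. At the roots $(s,s,t)$ it equals $a^5(t-s)^4(t_2-t)$. For $P=P_1+\delta'a^5$ we thus have $e=1+\delta'/b$ when $w=1$, $e=\delta'(t_2-t)^{-6}$ when $w=2$, and $e=\delta'(t_2-t)^{-3}$ when $w=3$. So this $P$ is $\delta$-adapted for small $\delta'\neq0$, and so is a generic quintic near it.

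Let $P$ be $\delta$-adapted. Parametrize the cone over $\Sigma$ by $N=(K_{\PP^1}\setminus0)/A_5$, placing a covector in each of the $w$ moving factors and fixed covectors in the others. This map is homogeneous of degree $w$, and $a$ pulls back to a constant multiple of $f_\infty^w$.

The only choices of branch in \eqref{eq:normal} were those of $\sqrt{a^5b}$, $(a(t_n-t))^{1/n}$ and $e^{1/h}$. By the table, $a^5b$ is $f_2^{2w}$ times a square on $N$. In the last row, $a(t_n-t)$ is a constant multiple of $f_n^n$. So all three roots are single-valued on the part of $N$ above $D_\delta$, and the pull-back of $\cH$ is trivial there. Over $D_\delta$, therefore, $f$ is an $(h-1)$-tuple of $A_5$-invariant sections of $K_{\PP^1}^{\mp w}$ with the Levi-Civita connection.

On the whole sphere of curvature $8/w$, the operator $\nabla^*\nabla$ on this bundle has eigenvalues $\frac8w(l(l+1)-w^2)$ for $l\geq w$, with eigenspaces of spin $l$. On $A_5$-invariant sections it is thus bounded below by
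\[
\tfrac8w(42-w^2)\geq88.
\]

Suppose that \eqref{eq:85} fails for $\delta_i$-adapted quintics with $\delta_i\to0$, on a fixed curve and for sections $f_i$ of norm 1. Points are removable for $W^{1,2}$ on a surface. By Kato's inequality the functions $|f_i|$ are therefore bounded in $W^{1,2}$ on the sphere, so a subsequence converges in $L^2$. A local weak limit of the $f_i$ is then a tuple of invariant $W^{1,2}$ sections on the sphere, with norm 1 and energy at most 85. This is impossible. So any generic $\delta$-adapted $P$ with $\delta$ small satisfies \eqref{eq:85}.
\end{proof}

We fix such a $P$ from now on.

\section{The spectral gap}\label{sec:gap}

This section proves the following statement.

\begin{theorem}\label{thm:gap}
For all sufficiently small $\epsilon>0$, the manifold $M_\epsilon$ has a large gap.
\end{theorem}

We argue by contradiction along a sequence $\epsilon_k\to0$. We write $Z_k$, $\omega_k$ and so on, and pass to subsequences without comment.

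\subsection{Limits of eigenforms}\label{ss:limits}
Take co-closed eigenforms on $M_k$ with unit norm and bounded eigenvalue. By Proposition \ref{prop:KE}(iii) they converge smoothly away from $\cS$. The limit lifts to a $\Gamma$-invariant co-closed eigenform on the complement of a set of codimension at least 4 in $\tilde M$. Both the limit and its exterior derivative are in $L^2$. That set can be cut off by functions whose gradients tend to zero in $L^2$, so the equations hold weakly on all of $\tilde M$. Hence Lemma \ref{lem:limit} applies to the limit.

For functions and 1-forms, the Bochner formula involves only the Ricci curvature. Moser iteration then gives uniform $L^\infty$ bounds. So the limit has unit norm, and orthogonality to the constants or to $\eta$ passes to the limit. Lemma \ref{lem:limit} now proves (a) and (b) for small $\epsilon$.

Suppose that (c) fails for forms $\alpha_k$. We may assume that $\alpha_k$ has charge $4j$ and unit norm on $Z_k$. Then
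\begin{equation}\label{eq:energy}
\|d_H\alpha_k\|^2+16j^2\leq99,
\end{equation}
so we may take $j$ to be independent of $k$. By Lemma \ref{lem:limit}, $\alpha_k\to0$ smoothly away from $\cS$. Multiply $\alpha_k$ by a cut-off function whose support shrinks slowly to $\cS$. This changes $\alpha_k$ and $d_H\alpha_k$ by $o(1)$ in $L^2$, and keeps $\alpha_k$ in $\Omega^{1,1}_0$. We make no further use of the eigenvalue equation. We obtain limit measures supported on $\cS$,
\[
|\alpha_k|^2\vol\rightharpoonup\mu,\qquad|d_H\alpha_k|^2\vol\rightharpoonup\mu',
\]
with $\mu(\cS)=1$ and $\mu'(\cS)\leq99-16j^2$.

\subsection{No concentration at points}
We first need a sharp gradient bound.

\begin{lemma}\label{lem:gradient}
Let $v_k$ be uniformly bounded functions on an open subset of $\PP^3$, orbifold-smooth on $Z_k$, with $\Delta_{\omega_k}v_k$ equal to a fixed constant. Suppose that $v_k\to v_0$ smoothly away from $\cS$, and that $v_0$ lifts to a smooth function on an open subset of $(\PP^1)^3$. Then $\limsup|dv_k|(p_k)\leq|dv_0|(p)$ whenever $p_k\to p$.
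\end{lemma}

\begin{proof}
By Bochner's formula, $|dv_k|^2$ is subharmonic. By Proposition \ref{prop:KE}(ii), fixed cut-off functions have bounded gradient, so integration by parts bounds $|dv_k|^2$ locally in $L^1$. Also by (ii), any neighbourhood of $p$ contains a metric ball about $p_k$ of radius independent of $k$.

On a manifold with $\Ric\geq0$, a non-negative subharmonic function on a ball is bounded at the centre by a dimensional constant times its mean \cite{LiS}. Applying this on $M_k$ gives local uniform bounds for $|dv_k|^2$.

Let $c>|dv_0|^2(p)$. Near $p$, the subharmonic functions $(|dv_k|^2-c)_+$ are uniformly bounded and tend to zero away from $\cS$. So they tend to zero in $L^1$, and a second use of the mean value inequality finishes the proof.
\end{proof}

Given $p\in\cS$, take stereographic coordinates $\zeta_i$ centred at a lift of $p$ to $(\PP^1)^3$, and let $\Phi_0=\frac14\sum_i\log(1+|\zeta_i|^2)$. This is a potential for $\omega_0$ which descends to a neighbourhood of $p$. Then
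\[
\Phi_k=\Phi_0+\tfrac18(u_k-u_0)
\]
is a potential for $\omega_k$, and $\Phi_k\to\Phi_0$ uniformly. Fix a cut-off function $\chi:\R\to[0,1]$ which is 1 on $(-\infty,\frac12]$ and 0 on $[\frac34,\infty)$. In the estimates below, $r>0$ is small, $k$ is large depending on $r$, and $C$ is independent of both.

\begin{lemma}\label{lem:atoms}
The measure $\mu$ has no atoms.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:gradient}, $|d\Phi_k|\leq Cr$ on $\{\Phi_k\leq r^2\}$. Multiply \eqref{eq:HR} by $\chi(\Phi_k/r^2)$, write $\omega_k=d(d^c\Phi_k)$ and integrate by parts. Letting $k\to\infty$ gives
\[
\mu(\{p\})\leq C\mu\big(\{\tfrac14r^2\leq\Phi_0\leq r^2\}\big)+Cr.
\]
The right-hand side tends to zero with $r$, because $\mu$ is finite.
\end{proof}

\subsection{The transverse surfaces}
Now let $p\in\Sigma^\circ$. We work in the orbifold chart $a=1$, where $Z_k$ is the product of a small disc $U$ in the $t$-plane with a neighbourhood of the origin in the surface \eqref{eq:normal}. Let $Y_t$ be the fibre over $t\in U$, with the metric induced by $\omega_k$. We pull back $\omega_\Sigma$ and $\Phi_0|_\Sigma$ by $t$, and put
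\begin{equation}\label{eq:rho}
\varrho_k=\Phi_k-\Phi_0|_\Sigma,\qquad\text{so that}\qquad\omega_k=\omega_\Sigma+dd^c\varrho_k.
\end{equation}

On $(\PP^1)^3$, the functions $t$ and $\varrho_0$ are invariant under a group $\Z_h$ which fixes the curve and fixes no normal vector. So the fibres of $t$ meet the curve orthogonally, and $\varrho_0$ vanishes to second order along it. The normal Hessian of $\varrho_0$ is positive definite at $p$, and hence over $U$ if $U$ is small.

Apply Lemma \ref{lem:gradient} to $\mathrm{Re}\,t$, and to $\Phi_k$ minus the first-order Taylor polynomials of $\Phi_0|_\Sigma$ in $t$. After shrinking $U$, this gives
\begin{equation}\label{eq:sharp}
|\omega_\Sigma|_{\omega_k}\leq1+Cr\quad\text{and}\quad|d\varrho_k|_{\omega_k}\leq Cr\qquad\text{on }\{\varrho_k\leq2r^2\}.
\end{equation}
By the co-area formula, $\int_U\big(\int_{Y_t}F\big)\omega_\Sigma=\int F\,|\omega_\Sigma|\,\vol$. Thus $L^2$ bounds on $Z_k$ give integrated $L^2$ bounds on the fibres.

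Let $Y_t^r=Y_t\cap\{\varrho_k\leq r^2\}$ and $A_t^r=Y_t\cap\{\frac14r^2\leq\varrho_k\leq r^2\}$. Then $Y^r_t$ is a Milnor fibre, with second cohomology $H$.

\begin{lemma}\label{lem:fibre}
\leavevmode
\begin{enumerate}[label=\normalfont(\roman*)]
\item A closed 2-form $\beta$ on $Y_t^r$ is cohomologous to a closed form $\beta'$, compactly supported in the interior, with $\beta'=\beta$ off $A^r_t$ and $\|\beta'\|_{L^2(A_t^r)}\leq C\|\beta\|_{L^2(A_t^r)}$.
\item If $\alpha$ is a 2-form supported in $Y_t^r\setminus A_t^r$, there is a closed form $\beta'$, compactly supported in the interior of $Y_t^r$, with $\|\alpha-\beta'\|\leq Cr\|d\alpha\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
After rescaling by $r^{-1}$, the region $A_t^r$ is uniformly bi-Lipschitz to a fixed annulus in $\C^2/\Z_h$, by Proposition \ref{prop:KE}(iii). This annulus has $b_2=0$. So $\beta=d\lambda$ on $A_t^r$, with $\|\lambda\|\leq Cr\|\beta\|$. Replacing $d\lambda$ by $d(\chi(\varrho_k/r^2)\lambda)$ proves (i).

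For (ii), choose a smooth convex function $\Psi$ on $(-\infty,2)$ with $\Psi(s)=s$ for $s\leq1$ and $\Psi'(s)=(2-s)^{-1}$ near 2. Put $\theta=\Psi'(\varrho_k/r^2)\,d^c\varrho_k$. Then
\[
d\theta=\Psi'\omega_k+r^{-2}\Psi''d\varrho_k\wedge d^c\varrho_k
\]
is a complete K\"ahler metric on $Y_t\cap\{\varrho_k<2r^2\}$ which equals $\omega_k$ on $Y^r_t$. In this metric, \eqref{eq:sharp} gives $|\theta|^2\leq Cr^2\min(\Psi',\Psi'^2/\Psi'')\leq Cr^2$.

On a complete K\"ahler manifold with K\"ahler form $d\theta$, we have $\Delta\geq c\,\|\theta\|_\infty^{-2}$ on $L^2$ forms outside the middle degree, where $c>0$ depends only on the dimension \cite[1.4.A]{Gro}. We apply this in degree 3. The form $\alpha'=d^*\Delta^{-1}d\alpha$ satisfies $d\alpha'=d\alpha$ and $\|\alpha'\|\leq Cr\|d\alpha\|$. Now apply (i) to $\beta=\alpha-\alpha'$, which equals $-\alpha'$ on $A_t^r$.
\end{proof}

To compare cohomology classes on different fibres, we need closed forms on the total space whose norms are asymptotically minimal.

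\begin{lemma}\label{lem:theta}
After shrinking the chart, there are closed primitive $(1,1)$-forms $\vartheta^c_k$ on it, linear in $c\in H$, which represent $c$ on each fibre and are bounded in $L^2$. Their limit measures satisfy
\begin{equation}\label{eq:mass}
\big(\lim|\vartheta_k^c|^2\vol\big)\big|_\Sigma=\big(\lim|(\vartheta_k^c)^\parallel|^2\vol\big)\big|_\Sigma=|c|^2\omega_\Sigma,
\end{equation}
where $\parallel$ denotes the component tangent to the fibres.
\end{lemma}

\begin{proof}
\emph{Construction.} For a root $\zeta$ of $\zeta^h=\epsilon_k$, write $x_3^h-\epsilon_k=(x_3-\zeta)R(x_3)$. The matrix
\[
\begin{pmatrix}x_1&x_3-\zeta\\R(x_3)&x_2\end{pmatrix}
\]
has rank one on \eqref{eq:normal}. Let $\Lambda$ be the logarithm of its squared norm, which we may assume is negative. Its rows and its columns define two maps to $\PP^1$, and $dd^c\Lambda$ is the sum of the two pulled-back Fubini--Study forms. Call the first of these $\vartheta_0$. Then
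\[
0\leq\vartheta_0\leq dd^c\Lambda,\qquad\vartheta_0\wedge\vartheta_0=0.
\]
Up to a non-zero factor, $[\vartheta_0]$ is dual to the line $\{x_1=0,\ x_3=\zeta\}$. As $\zeta$ varies these classes span $H$, because the complement of the $h$ lines is $\C^*\times\C$.

On a smoothly bounded domain containing a fixed neighbourhood of $p$, solve the Dirichlet problem $\tr_{\omega_k}(\vartheta_0+dd^cv)=0$ with $v=0$ on the boundary. Put $\vartheta=\vartheta_0+dd^cv$. Since $v$ is superharmonic and $v+\Lambda$ is subharmonic,
\[
0\leq v\leq-\Lambda\leq-\log|x_1|^2.
\]

\emph{The $L^2$ bound.} By \eqref{eq:MA}, the volume form of $\omega_k$ is uniformly comparable to
\[
|x_1x_2+\epsilon_k|^{-2+2/h}\,|dt\wedge dx_1\wedge dx_2|^2.
\]
The integral of this density over $|x_2|\leq1$ is at most $C|x_1|^{-2+2/h}$. Hence $\|v\|_{L^2}\leq C$.

Take a cut-off function $\tilde\chi=\chi_1(t)^4\chi_2(x)^4$, with $\chi_1=1$ near $t(p)$ and $\chi_2=1$ near $x=0$. By Proposition \ref{prop:KE}(ii), $|dd^c\tilde\chi|\leq C\tilde\chi^{1/2}$. Since $\vartheta^2=dd^cv\wedge(\vartheta+\vartheta_0)$, the identity \eqref{eq:HR} gives
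\[
\int\tilde\chi\,|\vartheta|^2\vol=-\int v\,dd^c\tilde\chi\wedge(\vartheta+\vartheta_0)\wedge\omega_k.
\]
The term containing $\vartheta$ is at most $C\|\tilde\chi^{1/2}\vartheta\|$. In the term containing $\vartheta_0$, the integrand is uniformly bounded away from $x=0$. Near $x=0$, $dd^c\tilde\chi$ is a bounded multiple of $i\,dt\wedge d\bar t$. So it suffices to bound
\[
\int_{Y_t}\chi_2\,(-\Lambda)\,\vartheta_0\wedge\omega_k=-\int_{Y_t}\Phi_k\,dd^c(\chi_2\Lambda)\wedge\vartheta_0.
\]
The measure $dd^c(\chi_2\Lambda)\wedge\vartheta_0$ has total integral zero, is non-negative near $x=0$, and is uniformly bounded elsewhere. Its total variation is therefore bounded, as is $\Phi_k$. This proves the $L^2$ bound. We choose a basis of $H$ among the classes $[\vartheta_0]$ and define $\vartheta_k^c$ by linearity.

\emph{The limit measure.} Now write $\vartheta=\vartheta_k^c$, $\nu=\lim|\vartheta|^2\vol$ and $\chi_r=\chi(\varrho_k/r^2)$. Let $\nu_r$ be the $\nu$-measure of $\{\frac15r^2\leq\varrho_0\leq2r^2\}$, so that $\nu_r\to0$ as $r\to0$. For $0\leq\phi\in C_c^\infty(U)$, by \eqref{eq:HR} and \eqref{eq:rho},
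\begin{equation}\label{eq:split}
\int\phi\chi_r|\vartheta|^2\vol=-\int\phi\chi_r\,\vartheta\wedge\bar\vartheta\wedge\omega_\Sigma-\int\phi\chi_r\,\vartheta\wedge\bar\vartheta\wedge dd^c\varrho_k.
\end{equation}
Let $k\to\infty$. The last term is $O(r+\nu_r)$, by Stokes' theorem and \eqref{eq:sharp}. By Lemma \ref{lem:fibre}(i), the first term on the right is $|c|^2\int\phi\,\omega_\Sigma+O(\nu_r)$. By \eqref{eq:sharp}, that same term is at most $(1+Cr)\int\phi\chi_r|\vartheta^\parallel|^2\vol$. Letting $r\to0$ gives \eqref{eq:mass}.
\end{proof}

\subsection{Concentration along curves}

\begin{proposition}\label{prop:curves}
On each curve there is a section $f$ of $\cH\otimes K_{Z_0}^{-j}$ over $\Sigma^\circ$, locally in $W^{1,2}$, such that
\[
\mu=|f|^2\omega_\Sigma\quad\text{and}\quad\mu'\geq|\nabla f|^2\omega_\Sigma\qquad\text{on }\Sigma^\circ.
\]
\end{proposition}

\begin{proof}
We work in the chart above. Lifting to the chart multiplies both measures by the order of the isotropy group. This order is constant along $\Sigma^\circ$, and we absorb it into $f$ at the end.

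There is a holomorphic frame of $\cO(1)$, independent of $k$, with squared norm $e^{-8\Phi_k}$ up to a constant. In the associated unitary frame, $\alpha_k$ is an ordinary 2-form and the connection form is a constant multiple of $d^c\Phi_k$. By \eqref{eq:sharp}, on $\supp\alpha_k$ this differs by $o(1)$ from the connection form of $K_{Z_0}^{-j}|_\Sigma$. In particular $d\alpha_k$ is bounded in $L^2$.

Define $E_k:U\to\R$ and $f_k:U\to H$ by
\[
E_k(t)=-\int_{Y_t}\alpha_k\wedge\bar\alpha_k,\qquad\langle f_k(t),c\rangle=-\int_{Y_t}\alpha_k\wedge\overline{\vartheta_k^c}.
\]
Fibre integration commutes with $d$. By the Cauchy--Schwarz inequality, $E_k$ and $f_k$ are thus bounded in $W^{1,1}(U)$. So they converge in $L^1$, to $E$ and $f$ say.

\emph{The mass.} Write down \eqref{eq:split} with $\alpha_k$ in place of $\vartheta$. Now $\chi_r=1$ on $\supp\alpha_k$, and the last term is $O(r)$ by Stokes' theorem, \eqref{eq:energy} and \eqref{eq:sharp}. Hence $\mu=E\,\omega_\Sigma$.

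Apply Lemma \ref{lem:fibre}(ii) to $\alpha_k|_{Y_t}$, and let $c_t\in H$ be the class of the resulting closed form. With $L^2$ norms taken on $Y_t^r$,
\begin{align*}
\big|E_k(t)-|c_t|^2\big|&\leq Cr\|d\alpha_k\|\big(\|\alpha_k\|+\|d\alpha_k\|\big),\\
|f_k(t)-c_t|&\leq Cr\|d\alpha_k\|\max_{|c|=1}\|\vartheta_k^c\|.
\end{align*}
Both right-hand sides are $O(r)$ in $L^1(U)$. As $r$ is arbitrary, $E_k-|f_k|^2\to0$ in measure. So $E=|f|^2$.

These bounds also show that $f$ does not depend on the forms $\vartheta^c_k$. Indeed, if $\beta'$ and $\beta''$ are two compactly supported closed approximations to $\alpha_k|_{Y_t}$, then $|[\beta']-[\beta'']|\leq\|\beta'-\beta''\|$. Hence the local limits are equivariant under the isotropy group, and they patch to a section of $\cH\otimes K_{Z_0}^{-j}$.

\emph{The energy.} Let $\lambda=\sum_i\lambda_ic_i$ be a compactly supported $H$-valued 1-form on $U$, where the $c_i$ are orthonormal. Put $\Theta_k=\sum_i\lambda_i\wedge\vartheta_k^{c_i}$. By Stokes' theorem and the convergence of the connection forms,
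\[
\int d_H\alpha_k\wedge\overline{\Theta_k}\longrightarrow\pm\int_U\sum_i\langle\nabla f,c_i\rangle\wedge\bar\lambda_i,
\]
where $\nabla f$ is understood as a distribution.

By \eqref{eq:mass}, only the components $(\vartheta_k^{c_i})^\parallel$ contribute to the part of $\lim|\Theta_k|^2\vol$ on $\Sigma$. The forms $\lambda_i$ are conormal to the fibres. So \eqref{eq:sharp} and the polarization of \eqref{eq:mass} show that this part is at most $|\lambda|^2\omega_\Sigma$. Since $\supp\alpha_k$ shrinks to $\Sigma$, we conclude that
\[
\Big|\int_U\sum_i\langle\nabla f,c_i\rangle\wedge\bar\lambda_i\Big|\leq\mu'(\supp\lambda)^{1/2}\,\|\lambda\|_{L^2}.
\]
Thus $\nabla f\in L^2$, and $\int_{U'}|\nabla f|^2\omega_\Sigma\leq\mu'(U')$ for every open $U'\subset U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Properties (a) and (b) were proved in \S\ref{ss:limits}. Suppose that (c) fails, and consider the measures $\mu$ and $\mu'$ constructed there. The five sets $\Sigma^\circ$ are disjoint and cover $\cS$ up to finitely many points. Lemma \ref{lem:atoms} and Proposition \ref{prop:curves} therefore give
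\[
\sum_\Sigma\int_{\Sigma^\circ}|f|^2\omega_\Sigma=1,\qquad\sum_\Sigma\int_{\Sigma^\circ}|\nabla f|^2\omega_\Sigma\leq99-16j^2.
\]
By Proposition \ref{prop:effective}, $j$ is odd, so $j=\pm1$. Then \eqref{eq:85} gives $85\leq83$, a contradiction.
\end{proof}

\section{A stable nearly \texorpdfstring{$G_2$}{G2}-manifold}\label{sec:stability}

Fix $\epsilon>0$ as in Theorem \ref{thm:gap}. Write $M=M_\epsilon$ and $Z=Z_\epsilon$, and let $\varphi$ be any of the structures $\varphi_\theta$. We now prove Theorem \ref{thm:stable}.

\subsection{Linear stability}
Let $J=\bigoplus_dJ_d$ be the Jacobian ring of $y^2-B_\epsilon(a,\ell_2,z_3^3,z_5^5)$. The Jacobian ideal contains $y$, and the other variables have even weight. So
\begin{equation}\label{eq:odd}
J_d=0\quad\text{for odd }d.
\end{equation}
The cone $C_\epsilon$ is Cohen--Macaulay of dimension 4, so $H^1(Z,\cO(d))=H^2(Z,\cO(d))=0$ for all $d$. The Euler sequence and the normal bundle sequence then give
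\[
H^1(Z,T_Z\otimes\cO(d))\cong J_{150+d}.
\]
For $d=0$, this isomorphism is the Kodaira--Spencer map for deformations of the equation.

By Lemma \ref{lem:reduction}, the only possible eigenvalues of $d*$ in $[-11,-4]$ are $-8$ and $-4$. Their eigenspaces inject into $J_{151}$ and $J_{150}$ respectively. By \eqref{eq:odd}, there is no eigenvalue in $[-11,-4)$. If $2<\gamma\leq\frac{21}{10}$, then $10(\gamma-1)\leq11$, so the index is zero by Theorem \ref{thm:index}. This proves Theorem \ref{thm:stable}(i).

\subsection{Dynamical stability}
The monodromy of the singularity has eigenvalues $\exp(2\pi i(d+151)/150)$, with multiplicities $\dim J_d$. By \eqref{eq:odd}, none of them is 1. So $M$ is a rational homology sphere, and every closed 4-form on it is exact.

Let $2<\gamma\leq\frac{21}{10}$. By Proposition \ref{prop:spectrum}, the non-zero spectrum of $D\hat Q$ is negative, and zero is a semisimple eigenvalue. The kernel is the $-4$-eigenspace of $d*$, which consists of infinitesimal n$G_2$ deformations \cite{AS}. Its dimension is at most $\dim_\R J_{150}$.

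\begin{lemma}\label{lem:integrable}
There is a manifold of n$G_2$-structures through $\psi$, consisting of zeros of $\hat Q$, whose tangent space at $\psi$ is $\ker D\hat Q$.
\end{lemma}

\begin{proof}
Deform the equation of $Z$ by monomials representing a basis of $J_{150}$, with small coefficients $b$, and identify the links equivariantly. By property (a), the linearisation $\Delta-16$ of the K\"ahler--Einstein equation is invertible. The implicit function theorem gives a smooth family of Sasaki--Einstein structures on $M$, and hence a family of n$G_2$-structures $\psi_b$ through $\psi$.

We claim that its derivative is injective modulo $d\Omega^3_7$. Suppose that $\dot\psi=\cL_X\psi$ in some direction $\dot b$. After pulling back by diffeomorphisms we have $\dot g=0$. Then $\dot\xi$ is a Killing field orthogonal to $\xi$. Killing fields are co-closed with Laplace eigenvalue 12, so $\dot\xi=0$ by property (b). Since $g$ and $\xi$ determine the transverse complex structure, the Kodaira--Spencer class vanishes. So $\dot b=0$.

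Property (b) also gives $\aut=0$, so the operator $T$ in \eqref{eq:T} is invertible. By the implicit function theorem, there are diffeomorphisms $F_b$ near the identity with $V(F_b^*\psi_b-\psi)=0$. The forms $F_b^*\psi_b$ are zeros of $\hat Q$, and they make up a manifold of dimension $\dim_\R J_{150}$. Its tangent space lies in $\ker D\hat Q$, so the two are equal by dimension.
\end{proof}

We now apply the generalized principle of linearised stability \cite[Theorem 2.1 and Remarks 2.2]{PSZ}. It concerns a quasilinear equation $\dot u+A(u)u=F(u)$, with $A$ and $F$ of class $C^1$, near an equilibrium where $A$ has maximal regularity. Suppose that zero is a semisimple eigenvalue of the linearised flow, that the rest of its spectrum lies in the open left half-plane, and that its kernel is the tangent space of a $C^1$ manifold of equilibria. Then all nearby equilibria lie on this manifold, and the equilibrium is stable. Moreover, solutions starting nearby exist for all time and converge exponentially to an equilibrium.

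The flow of $\hat Q$ has this form on exact 4-forms of class $H^{s-1}$, with domain $H^{s+1}$ and trace space $H^s$, for $s$ large. Its linearisation is $-\Delta$ plus a first-order operator by Proposition \ref{prop:LS}(iv), which gives maximal $L^2$-regularity. The other hypotheses were verified above. Since this flow agrees with \eqref{eq:flow} up to diffeomorphisms, Theorem \ref{thm:stable}(ii) follows. \qed

\end{document}
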